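\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Short Proof of the Tight Lower Bound\\ for Routing Labels in Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A designer-port routing scheme labels the vertices of a rooted tree and
numbers its child edges so that the labels of two vertices determine the
first port on the path between them.  Gawrychowski, Janczewski, and
\L opusza\'nski showed that $\log_2 n+O((\log_2\log_2 n)^2)$ bits per label
suffice, and Li recently proved a matching lower bound.  We give a short,
self-contained proof of Li's theorem.  It uses one recursively defined
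random tree and one induction hypothesis.  A union bound and a comparison
of areas replace the amplifying distribution and the error-correcting code
of the original argument.  The resulting lower bound is
$\log_2 n+(\log_2\log_2 n)^2/600$ for all large $n$.
\end{abstract}

\section{Introduction}

A routing labeling lets a vertex of a tree forward a message by looking at
two strings: its own label and the label of the destination.  The
designer-port model also leaves the port numbers to the encoder.  In this
model Thorup and Zwick~\cite{TZ} achieved $(1+o(1))\log n$ bits, and
Gawrychowski, Janczewski, and \L opusza\'nski~\cite{GJL} achieved
$\log n+O((\log\log n)^2)$ bits for all $n$-vertex trees.  For a long time
the best lower bound was $\log n+\Omega(\log\log n)$, inherited from
ancestry labeling~\cite{ABR,GJL}.  Li~\cite{Li} closed the gap, and we know
of no other proof of that result.

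We give a simpler proof, with an explicit constant.  We write $\log$ for
the binary logarithm and $\ln$ for the natural one.

\begin{theorem}\label{thm:main}
For all sufficiently large $n$, every designer-port routing-labeling scheme
for the rooted trees on $n$ vertices assigns some label of length at least
\[
  \log n+\tfrac1{600}(\log\log n)^2 .
\]
The encoder, the decoder, and the port assignment may be arbitrary.
\end{theorem}

Together with the scheme of~\cite{GJL}, this recovers Li's tight estimate.

\begin{theorem}\label{thm:tight}
The least possible maximum label length of a designer-port scheme for the
rooted trees on $n$ vertices is $\log n+\Theta((\log\log n)^2)$.
\end{theorem}

The overall strategy is Li's.  The label of the root divides the available
labels among the ports, while each child subtree demands a certain number
of labels.  If the profile of demands is random, any one division is
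unlikely to meet it.  This forces a small loss, which accumulates under
recursion.  We also take from~\cite{Li} the form of the target function,
the use of independent subtrees to multiply small probabilities, and the
comparison of profiles through their pointwise maximum.  Our profiles
spread their mass over the scales according to the same inverse-square law
as Li's.

Three changes shorten the proof.  First, children come in groups of equal
demand, and we add two spare children to each group.  A root label that
misses the profile then needs three independent unlikely events to succeed.
This removes Li's second distribution, second induction statement, and
union bound over port permutations.  Second, our profiles arise by raising
some steps of a fixed staircase, and the sets of steps that a root label
can afford are closed under union.  Thus no code or distance estimate is
needed.  (Perturbing the steps of a staircase is a familiar device in lower
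bounds for monotone densities; see Birg\'e~\cite{Birge}.)  Third, we index
trees by their demand, a real number, and only bound their size from above.
One formula then defines the staircase, with no dyadic levels, paired
blocks, or balancing child.

\section{Port classes and a single induction statement}

A \emph{decoder} is a function $D$ from ordered pairs of binary strings to
nonnegative integers.  A \emph{labeling} of a rooted tree gives a string to
every vertex and, at every vertex, distinct positive integers called
\emph{ports} to the child edges.  It is \emph{correct} if, on the labels of
any two distinct vertices, $D$ returns the port by which the path from the
first to the second begins, or $0$ if that path begins upward.  For a
finite set $S$ of strings and $r\in S$, a tree \emph{embeds in $(S,r)$} if
it has a correct labeling with all labels in $S$ and with root label $r$.
The \emph{port classes} of $r$ are the pairwise disjoint sets
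\[
  S_p(r)=\{x\in S: D(r,x)=p\},\qquad p\ge1 .
\]

\begin{lemma}\label{lem:restrict}
If an embedding in $(S,r)$ gives a child $v$ of the root the port $p$ and
the label $x$, then $x\in S_p(r)$ and the subtree at $v$ embeds in
$(S_p(r),x)$.
\end{lemma}
\begin{proof}
The root reaches every vertex of this subtree through port $p$, so all
labels of the subtree lie in $S_p(r)$.  The labeling stays correct when
restricted to the subtree.
\end{proof}

Call a random rooted tree $T$ \emph{$a$-hard} if, for every decoder, every
set $S$ with $|S|<a$, and every $r\in S$,
\[
  \Pr[\,T\text{ embeds in }(S,r)\,]\le a^{-2}.
\]
For real $a\ge3$ define the increasing function
\[
  F(a)=\exp\bigl((\ln\ln a)^2/400\bigr).
\]

\begin{proposition}\label{prop:induction}
There is a constant $C\ge1$ such that, for every real $a\ge3$, some
$a$-hard random tree $T_a$ always has at most $Ca/F(a)$ vertices.
\end{proposition}

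The proof is by induction on $\lfloor a\rfloor$.  The inductive step will
work for all $a\ge a_0$, where $a_0$ is an absolute constant that does not
depend on $C$.  Set $C=2F(a_0)$.  For $3\le a<a_0$, let $T_a$ be a root
with $\lceil a\rceil$ leaf children.  It has at most $2a\le Ca/F(a)$
vertices.  An embedding needs $\lceil a\rceil$ nonempty port classes, so
there is none when $|S|<a$.

\section{Few children are lucky}

Consider a root with $q$ children whose subtrees are independent random
trees.  Suppose that the subtree at each child $v$ is $d_v$-hard, and call
$d_v$ the \emph{demand} of $v$.  Fix a decoder, a set $S$ with $|S|<a$, and
$r\in S$.  Call $v$ \emph{lucky} if its subtree embeds in $(S_p(r),x)$ for
some $p$ with $|S_p(r)|<d_v$ and some $x\in S_p(r)$.  This event depends
only on the subtree at $v$.

\begin{lemma}\label{lem:lucky}
If all demands are at least $y$, then the probability that three or more
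children are lucky is at most $(qa/y^2)^3$.
\end{lemma}
\begin{proof}
The port classes are disjoint, so fewer than $a$ pairs $(p,x)$ have
$x\in S_p(r)$.  Hence each child is lucky with probability at most $a/y^2$.
These events are independent, and there are at most $q^3$ triples of
children.
\end{proof}

\section{A staircase with equal-area steps}

From now on $a$ is large, and asymptotic notation refers to $a\to\infty$.
Put $m=\ln a$ and $k=\lceil3m\rceil$, and define heights
$y_0>y_1>\dots>y_{4k}$ by
\[
  \ell_i=m^{1/4+i/(8k)},\qquad y_i=ae^{-\ell_i}\qquad(0\le i\le4k).
\]
The two extreme heights are
\begin{equation}\label{eq:range}
  y_0=ae^{-m^{1/4}}=o(a/m^2),\qquad y_{4k}=ae^{-m^{3/4}}=a^{1-o(1)}.
\end{equation}
Write $\Delta_i=y_{i-1}-y_i$.  Proposition~\ref{prop:induction} allows a
child of demand $y$ more vertices per unit of demand than its parent, by a
factor $F(a)/F(y)$.  The heights are spaced so that this excess is a small
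part of one step.

\begin{lemma}\label{lem:steps}
For large $a$, every $1\le i\le4k$, and $y\in\{y_{i-1},y_i\}$,
\[
  y\le m\Delta_i
  \qquad\text{and}\qquad
  y\,\frac{F(a)}{F(y)}\le y+\frac{\Delta_i}{8}.
\]
\end{lemma}
\begin{proof}
Let $\delta=\ell_i(\ln m)/m$.  Since $m^{1/4}\le\ell_i\le m^{3/4}$, we have
$\delta\to0$ and $m\delta\to\infty$.  These limits and the following
estimates are uniform in $i$.  First,
\[
  \ln\frac{y_{i-1}}{y_i}=\ell_i\bigl(1-e^{-(\ln m)/(8k)}\bigr)
  \sim\frac{\delta}{24},
  \qquad\text{so}\qquad
  \frac{\Delta_i}{y}\sim\frac{\delta}{24}.
\]
This proves the first inequality.  Next, the mean value theorem gives
\[
  \ln\frac{F(a)}{F(y)}\le\ln\frac{F(a)}{F(y_i)}
  =\frac{(\ln m)^2-(\ln(m-\ell_i))^2}{400}\sim\frac{\delta}{200}.
\]
Thus $F(a)/F(y)-1\le(1+o(1))\delta/200$, whereas
$\Delta_i/(8y)\sim\delta/192$.
\end{proof}

Give step $i$ the real width $w_i=u/\Delta_i$, where $u>0$ is defined by
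\[
  a=u\Bigl(2k+\sum_{i=1}^{4k}\frac{y_i}{\Delta_i}\Bigr).
\]
By Lemma~\ref{lem:steps}, $a\le u(2k+4km)$, and so
\begin{equation}\label{eq:slack}
  ku\ge\frac{a}{6m}.
\end{equation}
A \emph{profile} is a set $Z\subseteq\{1,\dots,4k\}$ of raised steps: the
height of step $i$ is $d_i(Z)=y_{i-1}$ if $i\in Z$, and $d_i(Z)=y_i$
otherwise.  The unraised staircase has area $a-2ku$, and raising any step
adds area $u$.  Therefore
\begin{equation}\label{eq:area}
  \sum_{i=1}^{4k}w_i\,d_i(Z)=a+(|Z|-2k)u .
\end{equation}

Fix a decoder, a set $S$ with $|S|<a$, and $r\in S$.  For $t>0$ let
\[
  N(t)=\#\{p:|S_p(r)|\ge t\},\qquad N_Z(t)=\sum_{i:\,d_i(Z)\ge t}w_i .
\]
Say that $r$ \emph{covers} $Z$ if $N(t)\ge N_Z(t)$ for all $t>0$.

\begin{lemma}\label{lem:cover}
The label $r$ covers a uniformly random $k$-element profile with
probability at most $2^{-k}$.
\end{lemma}
\begin{proof}
Raising step $i$ adds $w_i$ to $N_Z$ on the interval $(y_i,y_{i-1}]$ and
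changes nothing elsewhere.  These intervals are disjoint, so
$N_{Z\cup Z'}=\max\{N_Z,N_{Z'}\}$.  Hence, if $r$ covers any profile, it
covers the union $I$ of all the profiles that it covers.
By~\eqref{eq:area},
\[
  a+(|I|-2k)u=\int_0^\infty N_I(t)\,dt\le\int_0^\infty N(t)\,dt
  =\sum_p|S_p(r)|<a .
\]
Thus $|I|<2k$, and a random $k$-element profile lies in $I$ with
probability at most $\binom{2k}{k}/\binom{4k}{k}\le2^{-k}$.
\end{proof}

\section{The random tree and proof of the lower bound}

By~\eqref{eq:range}, all heights lie in $[3,a-1]$ for large $a$, so the
induction supplies the trees $T_{y_i}$.  To sample $T_a$, choose a
uniformly random $k$-element profile $Z$.  Take a new root and, for each
$1\le i\le4k$, give it a group of $\lceil w_i\rceil+2$ children.  The
subtrees at the children in group $i$ are copies of $T_{d_i(Z)}$.  Given
$Z$, all these subtrees are sampled independently.

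\begin{lemma}\label{lem:size}
For large $a$, the tree $T_a$ always has at most $Ca/F(a)$ vertices.
\end{lemma}
\begin{proof}
Write $d_i=d_i(Z)$, and note that $d_i+\Delta_i/8\le2y_0$.  By the
induction hypothesis, $C\ge1$, Lemma~\ref{lem:steps}, and~\eqref{eq:area},
\begin{align*}
  \frac{F(a)}{C}\,|T_a|
  &\le F(a)+\sum_{i=1}^{4k}(w_i+3)\,d_i\,\frac{F(a)}{F(d_i)}\\
  &\le F(a)+\sum_{i=1}^{4k}(w_i+3)\Bigl(d_i+\frac{\Delta_i}{8}\Bigr)
  \le F(a)+(a-ku)+\frac{ku}{2}+24ky_0 .
\end{align*}
Now $F(a)+24ky_0=o(a/m)$ by~\eqref{eq:range}, and $ku/2\ge a/(12m)$
by~\eqref{eq:slack}.  So the last expression is at most $a$.
\end{proof}

\begin{lemma}\label{lem:hard}
For large $a$, the tree $T_a$ is $a$-hard.
\end{lemma}
\begin{proof}
Fix a decoder, a set $S$ with $|S|<a$, and $r\in S$.  Suppose that $T_a$
embeds in $(S,r)$ and that at most two children are lucky.  Then every
group $i$ contains at least $w_i$ children that are not lucky.  By
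Lemma~\ref{lem:restrict}, the embedding gives each of them a port $p$ with
$|S_p(r)|\ge d_i(Z)$.  Different children have different ports, so $r$
covers $Z$.

An embedding therefore requires that $r$ covers $Z$ or that at least three
children are lucky.  Since $\sum_iw_iy_i\le a$, the number of children is
\[
  q\le a/y_{4k}+12k=a^{o(1)} .
\]
Apply Lemma~\ref{lem:cover} to the first event and, conditionally on $Z$,
Lemma~\ref{lem:lucky} to the second.  Using~\eqref{eq:range} and
$3\ln2>2$, we obtain
\[
  \Pr[\,T_a\text{ embeds in }(S,r)\,]
  \le2^{-k}+\Bigl(\frac{qa}{y_{4k}^2}\Bigr)^3
  \le a^{-3\ln2}+a^{-3+o(1)}\le a^{-2}.\qedhere
\]
\end{proof}

None of the lower bounds required of $a$ involves $C$, so
Proposition~\ref{prop:induction} is proved.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:tight}]
Take a scheme for $n$-vertex trees with maximum label length $L$, and let
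$S$ be the set of binary strings of length at most $L$.  Put $a=nF(n)/C$.
For large $n$ we have $a\ge n$, so $T_a$ has at most
$Ca/F(a)\le Ca/F(n)=n$ vertices.  Extend any outcome of $T_a$ to exactly
$n$ vertices by a path above its root, label it with the scheme, and
discard the path.  This shows that every outcome embeds in $(S,r)$ for some
$r\in S$.  If $|S|<a$, hardness would bound the probability of this event
by $|S|a^{-2}<1$.  Hence $2^{L+1}>|S|\ge a$, which gives
\[
  L\ge\log n+\log F(n)-\log(2C)
   =\log n+\Bigl(\frac{\ln2}{400}+o(1)\Bigr)(\log\log n)^2 .
\]
As $\ln2>2/3$, Theorem~\ref{thm:main} follows.  The scheme of~\cite{GJL}
supplies the upper bound in Theorem~\ref{thm:tight}.
\end{proof}

\paragraph{Scope.}
The argument uses only queries from a vertex to its descendants.  The ports
at a vertex with $d$ children need only be distinct; they do not have to be
$1,\dots,d$.  The distribution of $T_a$ is the same for all decoders, so
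the decoder may depend on $n$.  We have not optimized the constant $1/600$.

\end{document}
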